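\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Gravitomagnetic Precessions due to Rotating Rings\\ at Any Distance from a Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gravitomagnetic perturbations that a thin rotating ring induces on bound orbits around a Schwarzschild black hole. We work to first order in the spin of the ring, and exactly in its radius, in the central mass, and in the eccentricity and inclination of the orbit. We write the field as one integral of an algebraic function and derive the secular precessions. In the weak-field limit their kernel is bilinear in complete elliptic integrals. We prove that the node of every bound orbit is dragged forward, that the secular rate decreases strictly from equatorial to polar orbits, and that it is at least $\kappa=0.677\ldots$ times the dipole estimate. This constant is optimal. In contrast, the weak-field pericentre precession of a coplanar orbit inside the ring changes sign exactly once as the orbit grows, for every eccentricity. Finally, we show that the nodal rates of $2N+1$ exterior orbits determine the central spin together with the radii and spins of $N$ rings.
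\end{abstract}

\section{Introduction}\label{sec:intro}

According to General Relativity, moving matter drags the inertial frames around it. For weak fields this is described by a gravitomagnetic (GM) field, similar to the magnetic field of an electric current \citep{mashhoon}. Its best known effect is the precession of the node and of the pericentre of a satellite in the dipole field of a spinning body \citep{lt}. Higher spin multipoles have also been considered: \citet{ms} obtained the weak-field perturbations due to each multipole for orbits outside the source, and \citet{iorio} discussed the octupole for an arbitrary spin axis.

A rotating ring is a source whose multipoles are all known, and an orbit can lie on either side of it. \citet{will} obtained the field of a light ring around a black hole as a multipole series, and \citet{cs} expressed the corresponding Green's functions in closed form through elliptic integrals. The circular equatorial geodesics of the resulting disc solutions were studied by \citet{ksc}. Inspirals in the presence of a distant rotating ring were treated by \citet{pw}.

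\citet{r15,r16} proposed to use the GM precessions of test particles to estimate the spin $s$ of a ring of radius $R$. For inclined orbits, \citet{r16} calculated the secular variations in the weak field, in the two limits $r\ll R$ and $r\gg R$, where only the dipole term survives. In the first limit the node and the longitude of the pericentre advance at the rate $2Gs/c^2R^3$, whatever the orbit. In the second one finds the Lense--Thirring rates, so that the spin of the ring cannot be distinguished from that of the central body.

Here we remove both the restriction on $r/R$ and the restriction to weak fields. The multipole series for an inclined orbit has terms of both signs and converges poorly near the ring, so it does not display even the sign of the effect. Our main result is that, for $s>0$ and for every bound orbit,
\begin{equation}\label{eq:main}
\av{\dot\Omega}\ \ge\ \kappa\,\frac{2Gs}{c^2}\left\langle\frac{1}{\max(r,R)^3}\right\rangle,
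\qquad \kappa=0.677\ldots,
\end{equation}
where the brackets denote a time average and $\kappa$, given in Eq.~(\ref{eq:kappa}), cannot be increased. We also sum the weak-field series in closed form, show that the pericentre precession inside the ring reverses its sign, and remove the degeneracy with the central spin. To our knowledge these results are new.

In Section~\ref{sec:form} we recall the field equation, and in Section~\ref{sec:field} we sum its solution. Section~\ref{sec:pert} deals with the perturbations of the orbital elements and with the information that they carry on the spin of rings. Section~\ref{sec:conc} contains the conclusions.

\section{Gravitomagnetism on a Schwarzschild background}\label{sec:form}

From now on $G=c=1$. A thin uniform ring with angular momentum $s$ lies in the equatorial plane of a black hole of mass $M$, at Schwarzschild radius $R>2M$. To first order in the energy-momentum tensor of the ring, the perturbation is the sum of two independent parts. One is static and does not change when the rotation is reversed. The other changes sign, and is the GM field. Keeping the latter, the metric is
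\begin{equation}\label{eq:metric}
g=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\theta^2+r^2\sin^2\theta\,(\dd\phi-w\,\dd t)^2,
\qquad f=1-\frac{2M}{r}.
\end{equation}
The dragging angular velocity $w(r,\theta)$ obeys the linearized Einstein equation \citep{will,cs}
\begin{equation}\label{eq:pde}
\partial_r(r^4\partial_r w)+\frac{r^2}{f}\,\Lambda w=-8s\,\delta(r-R)\,\delta(\theta-\pi/2),
\qquad \Lambda=\partial_\theta^2+3\cot\theta\,\partial_\theta .
\end{equation}
We require that $w$ vanish at infinity, that it be constant on the horizon, and that the hole have no angular momentum. A small central spin $S$ along the same axis just adds $2S/r^3$ to $w$. Setting $M=0$ in Eq.~(\ref{eq:pde}) gives the weak-field theory, valid for any central body, whose GM potential has the azimuthal component $A_\phi=\frac12wr\sin\theta$.

The derivatives of the Legendre polynomials satisfy $\Lambda P_l'(\cos\theta)=-\lambda_lP_l'(\cos\theta)$, with $\lambda_l=(l-1)(l+2)$. Expanding the source in this basis gives Will's series
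\begin{equation}\label{eq:will}
w=4s\sum_{l\ge1}\frac{P_l'(0)P_l'(\cos\theta)}{l(l+1)}\,G_l(r,R),
\end{equation}
in which only odd $l$ contribute, and
\begin{equation}\label{eq:ode}
\partial_r(r^4\partial_rG_l)-\lambda_l\frac{r^2}{f}\,G_l=-(2l+1)\,\delta(r-R).
\end{equation}
Let $r_<$ and $r_>$ be the smaller and the larger of $r$ and $R$. The boundary conditions give $G_1=r_>^{-3}$ for every $M$, while for $l\ge2$ the function $G_l$ vanishes at $r=2M$ and at infinity. Thus $G_l=p_l(r_<)\,q_l(r_>)$, where $p_l$ and $q_l$ are positive homogeneous solutions that behave as $r^{l-1}$ and $r^{-l-2}$ at infinity. We have $p_1=1$, and for $l\ge2$ the function $p_l$ increases from $p_l(2M)=0$. For $M=0$ these solutions are pure powers.

\section{The gravitomagnetic field of the ring}\label{sec:field}

In this Section we sum the series (\ref{eq:will}). The electrostatic field of a charge near a black hole is an algebraic function \citep{copson,linet}, and something similar holds here. For $-1\le\xi\le1$ we set
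\begin{gather}
\Sigma=r+R-M(1-\xi),\qquad D=\sqrt{\Sigma^2-2rR(1+\xi)},\nonumber\\
\mathcal G(r,R,\xi)=\frac{4}{D(\Sigma+D)^2}\left[1-\frac{2M(1+\xi)}{\Sigma+D}\right].\label{eq:kernel}
\end{gather}
Since $D^2=(r-R)^2+(1-\xi)[2rR-2M(r+R)+M^2(1-\xi)]$, the only singularity with $r\ge2M$ is at $r=R$, $\xi=1$. We are going to show that
\begin{equation}\label{eq:gen}
\mathcal G(r,R,\xi)=\sum_{l\ge1}G_l(r,R)\,\Pi_l(\xi),
\end{equation}
where $\Pi_l=P_{l-1}^{(0,2)}$ is a Jacobi polynomial, with $\Pi_l(1)=1$. For $M=0$ this is Jacobi's generating function. For $M>0$ we must check that the coefficients
\[
g_l(r)=\frac{2l+1}{8}\int_{-1}^1(1+\xi)^2\,\Pi_l(\xi)\,\mathcal G\,\dd\xi
\]
satisfy Eq.~(\ref{eq:ode}) and its boundary conditions.

We begin with the homogeneous equation. Put $x=r/2M$, $y=R/2M$, $v=(1+\xi)/2$ and
\[
Q=z^2-(x+y+v-1)z+xyv,\qquad \Psi=\frac{z-v}{z^3Q}.
\]
The roots of $Q$ are $z=(\Sigma\pm D)/4M$, and the residue of $\Psi$ at the larger one is $(2M)^3\mathcal G$. Consider the operators
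\[
\mathcal R=x(x-1)\partial_x^2+4(x-1)\partial_x,\qquad
\mathcal T=v(v-1)\partial_v^2+(4v-3)\partial_v .
\]
The first equals $fr^{-2}\partial_rr^4\partial_r$. The second is symmetric for the weight $(1+\xi)^2$, and $\mathcal T\Pi_l=\lambda_l\Pi_l$. With $Q_x=yv-z$ and $Q_v=xy-z$, differentiation gives
\[
\mathcal R\Psi=\frac{2(x-1)(z-v)Q_x(xQ_x-2Q)}{z^3Q^3},\qquad
\mathcal T\Psi=\frac{(x-1)(y-1)[2v(v-1)Q_v-(4v-3)Q]}{z^2Q^3},
\]
and, on expanding the numerators,
\begin{equation}\label{eq:cert}
(\mathcal R-\mathcal T)\Psi=-\frac{\partial}{\partial z}\,
\frac{(x-1)\,[z^2-(y+2v-1)z+yv^2]}{z^2Q^2}.
\end{equation}
A derivative has no residue. Hence $\mathcal R\mathcal G=\mathcal T\mathcal G$, and $\mathcal Rg_l=\lambda_lg_l$ for $r\ne R$.

Next we look at the singular point, near which $D^2\simeq(r-R)^2+2R^2f(R)(1-\xi)$ and
\[
\mathcal G=O(D^{-1}),\qquad
\partial_r\mathcal G=-\frac{f(R)}{R^2}\,\frac{r-R}{D^3}+O(D^{-1}).
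\]
The terms $O(D^{-1})$ are dominated by a multiple of $(1-\xi)^{-1/2}$, so their integrals are continuous in $r$. As $r\to R^\pm$, the remaining term concentrates at $\xi=1$, and its integral tends to $\mp R^{-4}$. Therefore $g_l$ is continuous and $g_l'$ jumps by $-(2l+1)/R^4$, as Eq.~(\ref{eq:ode}) requires.

Lastly, $r^3\mathcal G\to1$ at infinity. On the horizon $D=R-M(1+\xi)$ and $\Sigma+D=2R$, so that $\mathcal G=R^{-3}$ for every $\xi$. Thus $g_l(2M)=0$ for $l\ge2$. Also, $g_1=r^{-3}$ outside the ring, while inside it $g_1$ is a combination of $1$ and $r^{-3}$ with equal values at the two ends, hence a constant. This proves Eq.~(\ref{eq:gen}). For $r\ne R$ the series converges geometrically, because $\mathcal G$ is analytic in $\xi$.

To obtain $w$ we use Gegenbauer's product formula,
\begin{equation}\label{eq:prod}
\frac{2P_l'(0)P_l'(\cos\theta)}{l(l+1)}=\frac1\pi\int_0^{2\pi}P_l'(\sin\theta\cos\Phi)\sin^2\Phi\,\dd\Phi ,
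\end{equation}
and the relation $2P_l'=2\Pi_l+(1+\xi)\Pi_l'$. An integration by parts turns the right side of Eq.~(\ref{eq:prod}) into the mean over $\Phi$ of $(1+\cos\Phi/\sin\theta)\,\Pi_l(\sin\theta\cos\Phi)$. Equations (\ref{eq:will}) and (\ref{eq:gen}) then give
\begin{equation}\label{eq:field}
w(r,\theta)=\frac s\pi\int_0^{2\pi}\left(1+\frac{\cos\Phi}{\sin\theta}\right)
\mathcal G(r,R,\sin\theta\cos\Phi)\,\dd\Phi .
\end{equation}
By continuity this holds everywhere off the ring, where the singularity is at most logarithmic. It is a compact representation of the function summed by \citet{cs}.

For $M=0$ the first terms of Eq.~(\ref{eq:will}) are
\[
A_\phi=\frac{s\,r\sin\theta}{r_>^3}\left[1+\frac38(5\sin^2\theta-4)\frac{r_<^2}{r_>^2}+\dots\right].
\]
The leading term agrees with \citet{r16}. The higher terms given there, which start at relative order $r_</r_>$, come from expanding an approximation that is accurate only at leading order, and should be replaced by these.

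\section{Gravitomagnetic perturbations of the orbits}\label{sec:pert}

\subsection{Secular variations}

In the metric (\ref{eq:metric}), the Hamiltonian that generates the motion of a unit test mass in the time $t$ is
\[
H=\sqrt{f\,(1+fp_r^2+L^2/r^2)}+L_z\,w(r,\theta).
\]
We use the canonical pairs $(r,p_r)$, $(u,L)$, $(\Omega,L_z)$, where $u$ is the argument of latitude and $\Omega$ is the longitude of the node. The inclination $i$ and the polar angle are given by
\begin{equation}\label{eq:geom}
\mu=\cos i=L_z/L,\qquad \sin^2\theta=\cos^2u+\mu^2\sin^2u .
\end{equation}
The first term of $H$ does not contain $L_z$. Hence, at every instant,
\begin{equation}\label{eq:inst}
\dot\Omega=\frac{\partial(\mu w)}{\partial\mu}\bigg|_{r,u}.
\end{equation}

The first-order secular variations follow from the average of $L_zw$ over the invariant torus of the unperturbed geodesic. This is a uniform average over $u$, followed by the time average $\av{\cdot}$ over one radial period. As usual, it discards the terms that are periodic in the argument of the pericentre $\omega$.

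By the addition theorem, the mean over $u$ of $P_l(\epsilon\mu+\sqrt{1-\epsilon^2}\sin i\sin u)$ is $P_l(\epsilon)P_l(\mu)$. Differentiating at $\epsilon=0$, we see that the mean of $\mu P_l'(\cos\theta)$ is $P_l'(0)P_l(\mu)$. Consequently
\begin{equation}\label{eq:W}
\mathcal W(r,\mu)\equiv\frac{\mu}{4\pi s}\int_0^{2\pi}w\,\dd u=\sum_{l\ \rm odd}c_l\,G_l(r,R)P_l(\mu),
\qquad c_l=\frac{2P_l'(0)^2}{l(l+1)},
\end{equation}
where $w$ is given by Eq.~(\ref{eq:field}), and the series applies for $r\neq R$. Let $\mathcal N=\partial_\mu\mathcal W$, and let $J$ be the sum of $L$ and the radial action. The averaged perturbation is
\begin{equation}\label{eq:Hbar}
\bar H(J,L,L_z)=2sL\,\av{\mathcal W(r,\mu)} .
\end{equation}
The actions have no secular variation. At fixed actions, the ring changes the rates of the node, of the pericentre and of the mean anomaly by
\begin{equation}\label{eq:rates}
\av{\dot\Omega}=2s\,\av{\mathcal N(r,\mu)},\qquad
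\delta\av{\dot\omega}=\frac{\partial\bar H}{\partial L},\qquad
\delta\av{\dot{\mathcal M}}=\frac{\partial\bar H}{\partial J}.
\end{equation}

If the radial range of the orbit contains $R$ we assume $0<i<\pi$, so that $\mathcal W$ is bounded. First-order theory does not describe close encounters with an ideal filament, and for such orbits the formulae are meant to be superposed over a ring of finite width. We also note that the static field of the ring adds to $\bar H$ a term even in $L_z$. It therefore drops out of the mean of the nodal rates of two orbits with the same $J$ and $L$ and with inclinations $i$ and $\pi-i$, whereas the GM rate is the same for both.

\subsection{Closed form in the weak field}

Let us put $M=0$ in the field. Then $\mathbf A=(s/\pi R)\oint\mathbf e_\Phi\,\dd\Phi/|\mathbf r-\mathbf R|$, and $\mathcal W$ is the mean over $u$ and $\Phi$ of
\[
\frac{2}{rR}\,\frac{\mathbf e_u\cdot\mathbf e_\Phi}{|\mathbf r-\mathbf R|}.
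\]
Here $\mathbf e_u$ and $\mathbf e_\Phi$ are the unit vectors of increasing $u$ and $\Phi$, both measured from the node. Up to a factor, this is the mutual inductance of two concentric inclined circles. We define $|\gamma|\le\beta\le\pi/2$ and $X,Y$ by
\[
\sin\beta=\frac{2rR}{r^2+R^2},\qquad \sin\gamma=\mu\sin\beta,\qquad
X=\sin^2\frac{\beta+\gamma}2,\qquad Y=\sin^2\frac{\beta-\gamma}2 .
\]
With $B=\frac12(1+\mu)\sin\beta$, $C=\frac12(1-\mu)\sin\beta$ and $\psi_\pm=u\pm\Phi$, we have
\[
|\mathbf r-\mathbf R|^2=(r^2+R^2)(1-B\cos\psi_--C\cos\psi_+),\qquad
\mathbf e_u\cdot\mathbf e_\Phi=\frac{B\cos\psi_--C\cos\psi_+}{\sin\beta}.
\]
The angles $\psi_\pm$ can be averaged independently. For $r\ne R$, the binomial series shows that the mean of $B\cos\psi_-\,(1-B\cos\psi_--C\cos\psi_+)^{-1/2}$ is
\[
\frac{B^2}4\sum_{m,n\ge0}\frac{(3/4)_{m+n}(5/4)_{m+n}}{(2)_m(1)_n\,m!\,n!}B^{2m}C^{2n}
=\frac{B^2}{4}F_4\big(\tfrac34,\tfrac54;2,1;B^2,C^2\big),
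\]
where $F_4$ is Appell's function. Now $B^2=X(1-Y)$ and $C^2=Y(1-X)$. The product formula of \citet{bailey} states that, if $c+c'=a+b+1$,
\[
F_4\big(a,b;c,c';X(1-Y),Y(1-X)\big)={}_2F_1(a,b;c;X)\,{}_2F_1(a,b;c';Y)
\]
near $X=Y=0$; see \citet{wz} for related sums of Legendre polynomials. Its condition is met here, and the result extends to all $\beta<\pi/2$ by analyticity. We introduce
\[
U(X)={}_2F_1\big(-\tfrac14,\tfrac14;1;X\big)=(1-X)\,{}_2F_1\big(\tfrac34,\tfrac54;1;X\big),\qquad
V(X)={}_2F_1\big(\tfrac34,\tfrac54;2;X\big),
\]
and obtain
\begin{equation}\label{eq:Wflat}
\mathcal W=\frac{XV(X)\,U(Y)-YV(Y)\,U(X)}{(r^2+R^2)^{3/2}\sin^2\beta}.
\end{equation}
Since $U'=-V/16$, $(XV)'=U/(1-X)$ and $\partial_\mu=(\sin\beta/\cos\gamma)\,\partial_\gamma$, it follows that
\begin{equation}\label{eq:Nflat}
\mathcal N=\frac{1}{(r^2+R^2)^{3/2}\cos\gamma}
\left[\frac{2\,U(X)U(Y)}{\cos\gamma+\cos\beta}+\frac{\cos\gamma-\cos\beta}{32}\,V(X)V(Y)\right].
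\end{equation}
Both formulae extend by continuity to $r=R$ when $|\mu|<1$. They are bilinear in the complete elliptic integrals $K$ and $E$, because $U(X)=\frac2\pi(1+\sqrt X)^{1/2}E(k)$ with $k^2=2\sqrt X/(1+\sqrt X)$.

So $2s\mathcal N$ is the nodal rate of a circular orbit of any radius and inclination, and one quadrature gives that of an eccentric orbit. For a polar orbit with $r=R$ we have $X=Y=\frac12$, and $R^3\mathcal N$ takes the value
\begin{equation}\label{eq:kappa}
\kappa=\frac1{\sqrt2}\left[U(\tfrac12)^2+\frac{V(\tfrac12)^2}{64}\right]=0.677\ldots,
\end{equation}
with $U(\frac12)\simeq0.96395$ and $V(\frac12)\simeq1.35971$.

\subsection{A sharp bound on the nodal precession}

We return to arbitrary $M\ge0$ and take $s>0$. We shall write $w$ as a positive superposition of simple angular profiles. For $\tau>0$ let
\[
k(\tau,\xi)=\sum_{l\ge1}\frac{2l+1}3\,e^{-\lambda_l\tau}P_l'(\xi),\qquad
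h(\tau,\theta)=\frac1\pi\int_0^{2\pi}k(\tau,\sin\theta\cos\Phi)\sin^2\Phi\,\dd\Phi .
\]
By Eq.~(\ref{eq:prod}), $\partial_\tau h=\Lambda h$ and $h(\infty,\theta)=1$. The function $k$ is entire in $\xi$. Its $m$-th derivative is a positive multiple of
\[
\sum_{n\ge0}(n+\nu)\,e^{-n(n+2\nu)\tau}\,C_n^{(\nu)}(\xi),\qquad \nu=m+\tfrac32,
\]
where the $C_n^{(\nu)}$ are Gegenbauer polynomials. Up to normalization this is the heat kernel of the sphere of dimension $2m+4$, which is strictly positive. So all Taylor coefficients of $k$ at $\xi=0$ are positive, and
\begin{equation}\label{eq:hpos}
h(\tau,\theta)=\sum_{n\ge0}h_n(\tau)\sin^{2n}\theta,\qquad h_n(\tau)>0\quad(0<\tau<\infty).
\end{equation}
It follows that the value on the axis, $h_0$, and the meridian mean $\bar h=\pi^{-1}\int_0^\pi h\,\dd\theta$ both increase with $\tau$:
\begin{equation}\label{eq:mono}
\frac{\dd h_0}{\dd\tau}=8h_1>0,\qquad
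\frac{\dd\bar h}{\dd\tau}=\frac3\pi\int_0^\pi\cot\theta\;\partial_\theta h\,\dd\theta>0 .
\end{equation}

For the radial dependence we use the Feynman--Kac method \citep[see e.g.][]{ry}. Let $b_\sigma$ be a standard Brownian motion. The process $\rho_\sigma=r\exp(3\sigma+\sqrt2\,b_\sigma)$ has the generator $r^{-2}\partial_rr^4\partial_r$ and tends to infinity. It reaches $R$ with probability $(R/r_>)^3$. Let $\ell_\sigma$ be the occupation density (local time) of $\ln(\rho/R)$ at zero. We define the clock
\[
\tau_\sigma=\int_0^\sigma\frac{\dd\sigma'}{f(\rho_{\sigma'})}
\]
until $\rho$ first reaches $2M$, and $\tau_\sigma=\infty$ from then on. The mass enters only through this clock. Since $0<f\le1$,
\begin{equation}\label{eq:clock}
\tau_\sigma\ge\sigma,\qquad\text{with equality for } M=0 .
\end{equation}
By Eq.~(\ref{eq:ode}) and the It\^o--Tanaka formula, the process
\[
e^{-\lambda_l\tau_\sigma}G_l(\rho_\sigma,R)+\frac{2l+1}{R^3}\int_0^\sigma e^{-\lambda_l\tau_{\sigma'}}\dd\ell_{\sigma'}
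\]
is a local martingale until the horizon is reached. For $l\ge2$, $G_l$ is bounded and vanishes at the horizon and at infinity. Optional stopping therefore gives
\begin{equation}\label{eq:FK}
G_l(r,R)=\frac{2l+1}{R^3}\;\mathbb E_r\!\int_0^\infty e^{-\lambda_l\tau_\sigma}\,\dd\ell_\sigma ,
\end{equation}
where $\mathbb E_r$ is the expectation for the process started at $r$. The formula also holds for $l=1$, with integrand $1$ for all $\sigma$: indeed $r_>^{-3}$ solves Eq.~(\ref{eq:ode}) for all $r>0$, and there is no need to stop at the horizon. Hence
\begin{equation}\label{eq:mix}
w(r,\theta)=\frac{6s}{R^3}\;\mathbb E_r\!\int_0^\infty h(\tau_\sigma,\theta)\,\dd\ell_\sigma ,
\end{equation}
because, $h$ being positive, Fubini's theorem shows that the two sides have the same coefficients in the basis $P_l'(\cos\theta)$.

For $r>2M$ the process reaches $R$ before the horizon with positive probability. Equations (\ref{eq:hpos}) and (\ref{eq:mix}) thus give $w=\sum_nw_n(r)\sin^{2n}\theta$ with all $w_n>0$. By Eqs.~(\ref{eq:geom}) and (\ref{eq:inst}),
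\begin{equation}\label{eq:absmon}
\dot\Omega=\frac{\partial}{\partial\mu}\Big[\mu\sum_{n\ge0}w_n(r)\,(\cos^2u+\mu^2\sin^2u)^n\Big].
\end{equation}
This is a power series in $\mu^2$ with non-negative coefficients, and $\dot\Omega\ge w_0(r)$. Averaging over $u$, we find that $\mathcal N$ is a power series in $\mu^2$ with strictly positive coefficients. It converges for $|\mu|<1$, since $\mathcal W$ is finite there. Its constant term is $\bar w(r)/2s$, where $\bar w$ is the meridian mean of $w$.

It remains to bound $w_0$ and $\bar w$ from below. Let $\sigma_0$ be the first time at which $\rho=R$. The local time does not grow before $\sigma_0$, and afterwards $\tau_\sigma\ge\sigma-\sigma_0$ by Eq.~(\ref{eq:clock}). Equation (\ref{eq:mono}) and the strong Markov property then give
\[
\bar w(r)\ \ge\ \frac{R^3}{r_>^3}\cdot\frac{6s}{R^3}\;\mathbb E_R\!\int_0^\infty\bar h(\sigma)\,\dd\ell_\sigma
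\ =\ \frac{R^3}{r_>^3}\;\bar w(R)\Big|_{M=0},
\]
and the same inequality holds for $w_0$. For $M=0$ we have $\bar w(R)=2s\kappa/R^3$ by Eq.~(\ref{eq:kappa}), and $w_0(r)=2s(r^2+R^2)^{-3/2}$, as on the axis of a current loop. We have proved the following result.

\medskip
\noindent\emph{Let $s>0$ and $R>2M$. Along every bound orbit, the instantaneous and the secular GM rates of the node satisfy}
\begin{equation}\label{eq:bounds}
\dot\Omega\ \ge\ \frac{1}{2\sqrt2}\,\frac{2s}{r_>^3},\qquad\qquad
\av{\dot\Omega}\ \ge\ \kappa\left\langle\frac{2s}{r_>^3}\right\rangle .
\end{equation}
\emph{For a given radial motion, $\av{\dot\Omega}$ is a power series in $\cos^2i$ with positive coefficients. In particular, it decreases strictly from equatorial to polar orbits.}
\medskip

Both constants are optimal. The kernel (\ref{eq:kernel}) is continuous in $M$, so they are approached by polar circular orbits when $M/R\to0$ and then $r\to R$; the first is approached at the passage over the pole. There is no corresponding upper bound, since Eq.~(\ref{eq:Nflat}) diverges for $\mu=1$, $r\to R$. The first inequality involves no averaging, so it also covers resonant geodesics and Keplerian ellipses with a fixed pericentre.

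By linearity, all of this extends to a thin disc whose parts rotate in the same sense. Suppose that the central spin $S$ has that sense too, and let $s_{\rm in}$ be the angular momentum of the part of the disc inside the pericentre. Then the total GM rate of a single orbit gives
\begin{equation}\label{eq:spinbound}
S+\kappa\,s_{\rm in}\ \le\ \frac{\av{\dot\Omega}}{2\av{r^{-3}}},
\end{equation}
whatever the radial profile of the disc.

\subsection{Reversal of the pericentre precession}

The pericentre behaves differently, already in the weak field. For a Keplerian ellipse with semi-major axis $a$ and eccentricity $e$, we have $J=\sqrt{Ma}$ and $L=J\eta$, with $\eta=\sqrt{1-e^2}$. Laplace's integral for $P_l$ gives
\[
\av{(r/a)^{l-1}}=\eta^lP_l(1/\eta),\qquad \av{(a/r)^{l+2}}=\eta^{-l-1}P_l(1/\eta).
\]
For a prograde orbit in the plane of the ring, Eqs.~(\ref{eq:Hbar}) and (\ref{eq:rates}) show that the GM rate of the longitude of the pericentre $\varpi=\omega+\Omega$ is $2s\,\partial_\eta[\eta\av{\mathcal W(r,1)}]$, at fixed $a$. Outside the ring, that is for $a(1-e)>R$,
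\begin{equation}\label{eq:periout}
\av{\dot\varpi}=\frac{2s}{a^3}\sum_{l\ \rm odd}c_l\Big(\frac Ra\Big)^{l-1}\frac{\dd}{\dd\eta}\big[\eta^{-l}P_l(1/\eta)\big].
\end{equation}
This is the region covered by the multipole theory of \citet{ms}. Every term is negative, so the regression is always faster than the Lense--Thirring value $-4s/a^3\eta^3$.

Inside the ring, that is for $a(1+e)<R$, we must differentiate $\eta^{l+1}P_l(1/\eta)$. Factorizing $P_l$ over its zeros $\xi_{lj}$, which are symmetric about the origin, we get
\begin{equation}\label{eq:periin}
\av{\dot\varpi}=\frac{2s}{R^3}\sum_{l\ \rm odd}c_l\,d_l\Big(\frac aR\Big)^{l-1}\eta^lP_l(1/\eta),\qquad
d_l=1-\sum_{j=1}^l\frac{\eta^2\xi_{lj}^2}{1-\eta^2\xi_{lj}^2}.
\end{equation}
The first term is the constant rate $2s/R^3$ of \citet{r16}. By the interlacing of the zeros, $1=d_1>d_3>d_5>\dots$. Moreover a fixed fraction of the zeros exceeds $1/2$ for large $l$, so that $d_l\le-{\rm const}\cdot l$. Let $l_0$ be the last index with $d_l>0$. After division by $(a/R)^{l_0-1}$, the series is a strictly decreasing function of $a$, and it is positive for small $a$.

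For large $l$ we also have $c_l\sim4/\pi l$ and, by Laplace's integral, $\eta^lP_l(1/\eta)\ge{\rm const}\cdot(1+e)^l/\sqrt l$. At $a(1+e)=R$ the terms are therefore eventually below $-{\rm const}/\sqrt l$, and the sum tends to $-\infty$ as the apocentre approaches the ring. Hence:

\medskip
\noindent\emph{In the weak field, for every eccentricity $0\le e<1$, there is exactly one semi-major axis $a_*<R/(1+e)$ at which the GM precession of a coplanar pericentre vanishes. The precession has the sense of the ring's rotation for $a<a_*$, and the opposite sense for $a_*<a<R/(1+e)$.}
\medskip

For $e\to0$ and $l=2n+1$ we have $c_ld_l=(1-4n^2)\,[(1/2)_n/n!]^2$. With $\alpha=a/R$, the series of $K$ then gives
\begin{equation}\label{eq:circ}
\av{\dot\varpi}=\frac{2s}{R^3}\cdot\frac2\pi\,\frac{(1-\alpha^2)K(\alpha)-2\alpha^2E(\alpha)}{(1-\alpha^2)^2},
\end{equation}
which vanishes at $a_*\simeq0.62R$.

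This matters for the Solar System examples of \citet{r16}. Treating the orbits as nearly circular and coplanar, Eq.~(\ref{eq:circ}) multiplies the lowest-order rate by about $0.45$ for Mars and a ring at $2.8$~AU. For Venus and a ring at $1$~AU the factor is about $-1.4$, so that the sign is reversed. For a ring at $R\simeq1.61a$, the GM perihelion precession of the planet gives no bound on the spin at all. By Eq.~(\ref{eq:bounds}), the node has no such blind radius.

\subsection{Separating the spins of the rings and of the central body}

We finally return to the Schwarzschild background, with known $M$, and consider circular orbits outside the ring, in the limit $i\to0$. By Eqs.~(\ref{eq:W}) and (\ref{eq:rates}), the nodal rate is $2s\,\mathcal K(r,R)$, where
\[
\mathcal K(r,R)=\sum_{l\ \rm odd}P_l'(0)^2\,p_l(R)\,q_l(r).
\]
Since $\mathcal K(r,2M)=r^{-3}$, the central spin acts as a ring placed at $R=2M$. We are going to show, by the methods of total positivity \citep{karlin}, that
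\begin{equation}\label{eq:det}
\det[\mathcal K(r_j,R_k)]\ne0\qquad\text{for}\quad 2M\le R_1<\dots<R_n<r_1<\dots<r_n .
\end{equation}

We need a classical remark. Let $y_1,\dots,y_n$ be positive solutions of $(\mathsf Py_k')'=\Lambda_k\mathsf Qy_k$ on an open interval, with $\mathsf P,\mathsf Q>0$ and distinct numbers $\Lambda_k$. Suppose that all the quantities $\mathsf P(y_jy_k'-y_j'y_k)$ vanish at the same endpoint. Then a non-trivial combination $F=\sum a_ky_k$ has at most $n-1$ zeros. Indeed, if it had $n$ zeros, Rolle's theorem applied to $F/y_1$ would give $n-1$ zeros of $\mathsf P(y_1F'-y_1'F)$, besides the one at the endpoint. The derivative of this function, $\mathsf Qy_1\sum_{k\ge2}(\Lambda_k-\Lambda_1)a_ky_k$, would then have $n-1$ zeros, and by induction all the $a_k$ would vanish.

The remark applies to the $q_l$, with the endpoint at infinity. So, for $l_1<\dots<l_n$, the determinant $\det[q_{l_m}(r_j)]$ never vanishes. Its sign is $(-1)^{n(n-1)/2}$, as one sees by taking $r_1\ll\dots\ll r_n$.

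The remark also applies to $y_l=r^4p_l'$ for $l\ge3$, with the endpoint at the horizon. Indeed $fr^{-2}y_l'=\lambda_lp_l$ vanishes there, and $(fr^{-2}y_l')'=\lambda_lr^{-4}y_l$. By Rolle's theorem, a non-trivial combination of $p_1=1$ and of $m$ other functions $p_l$ then has at most $m$ zeros in $[2M,\infty)$. Recalling that $p_l(2M)=0$ for $l\ge3$, we conclude that $\det[p_{l_m}(R_k)]$ vanishes only if $R_1=2M$ and $l_1>1$. Otherwise it is positive, as one sees by taking $R_1\ll\dots\ll R_n$.

In the Cauchy--Binet expansion of the determinant (\ref{eq:det}), all non-zero terms thus have the same sign, and those with $l_1=1$ are non-zero. This proves Eq.~(\ref{eq:det}).

Now take two models, each with a central spin and at most $N$ rings. The difference of their nodal rates is a combination of at most $2N+1$ functions $\mathcal K(\cdot,R_k)$ with distinct $R_k$. By Eq.~(\ref{eq:det}), it can vanish at $2N+1$ exterior radii only if all its coefficients vanish. Hence:

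\medskip
\noindent\emph{Suppose that there are at most $N$ rings, with distinct radii $2M<R_k\le R_0$ and non-zero spins of either sign. The GM nodal rates, in the limit $i\to0$, of any $2N+1$ circular orbits with distinct radii larger than $R_0$ determine the central spin and the radius and spin of each ring.}
\medskip

The number of orbits equals the number of unknowns; for one ring, three orbits suffice. The same proof applies in the weak field, where $p_l$ and $q_l$ are powers.

\section{Conclusions}\label{sec:conc}

We have obtained the secular GM perturbations due to a rotating ring for bound orbits of any size, eccentricity and inclination around a Schwarzschild black hole, with a closed form for their kernel in the weak field. The node is always dragged forward, by at least the fraction $\kappa=0.677\ldots$ of the dipole estimate. This optimal bound turns a GM nodal rate into a limit on the angular momentum of a co-rotating disc, with no assumption on its profile. The weak-field pericentre precession of a coplanar orbit inside a ring, instead, changes sign at a definite semi-major axis. Moreover, the degeneracy between the central spin and the spins of the rings disappears when the higher multipoles are kept.

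These results are of first order in the spins, and in the strong field they assume that the central body is a black hole. The separation of the spins is a uniqueness statement for exact data. An application to observations would also require an error analysis and a model of the static field of the rings, whose effects are usually much larger than the GM ones.

\begin{thebibliography}{99}
\bibitem[Bailey(1933)]{bailey} Bailey, W.N.: Quart. J. Math. \textbf{4}, 305 (1933)
\bibitem[\v{C}\'{\i}\v{z}ek and Semer\'ak(2017)]{cs} \v{C}\'{\i}\v{z}ek, P., Semer\'ak, O.: Astrophys. J. Suppl. \textbf{232}, 14 (2017), arXiv:1710.07109
\bibitem[Copson(1928)]{copson} Copson, E.T.: Proc. R. Soc. Lond. A \textbf{118}, 184 (1928)
\bibitem[Iorio(2019)]{iorio} Iorio, L.: Mon. Not. R. Astron. Soc. \textbf{484}, 4811 (2019), arXiv:1810.09288
\bibitem[Karlin(1968)]{karlin} Karlin, S.: Total Positivity. Stanford University Press (1968)
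\bibitem[Kotla\v{r}\'{\i}k et al.(2018)]{ksc} Kotla\v{r}\'{\i}k, P., Semer\'ak, O., \v{C}\'{\i}\v{z}ek, P.: Phys. Rev. D \textbf{97}, 084006 (2018), arXiv:1804.02010
\bibitem[Lense and Thirring(1918)]{lt} Lense, J., Thirring, H.: Phys. Z. \textbf{19}, 156 (1918)
\bibitem[Linet(1976)]{linet} Linet, B.: J. Phys. A \textbf{9}, 1081 (1976)
\bibitem[Mashhoon(2003)]{mashhoon} Mashhoon, B.: Gravitoelectromagnetism: a brief review, arXiv:gr-qc/0311030 (2003)
\bibitem[Meichsner and Soffel(2015)]{ms} Meichsner, J., Soffel, M.H.: Celest. Mech. Dyn. Astron. \textbf{123}, 1 (2015), arXiv:1506.06506
\bibitem[Polcar and Witzany(2025)]{pw} Polcar, L., Witzany, V.: Toward relativistic inspirals into black holes surrounded by matter, arXiv:2507.15720 (2025)
\bibitem[Revuz and Yor(1999)]{ry} Revuz, D., Yor, M.: Continuous Martingales and Brownian Motion, 3rd edn. Springer (1999)
\bibitem[Ruggiero(2015)]{r15} Ruggiero, M.L.: Gravito-electromagnetic effects of massive rings, arXiv:1502.01473 (2015)
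\bibitem[Ruggiero(2016)]{r16} Ruggiero, M.L.: Gravitomagnetic field of rotating rings. Astrophys. Space Sci. \textbf{361}, 140 (2016), arXiv:1507.06797
\bibitem[Wan and Zudilin(2012)]{wz} Wan, J., Zudilin, W.: J. Approx. Theory \textbf{164}, 488 (2012)
\bibitem[Will(1974)]{will} Will, C.M.: Astrophys. J. \textbf{191}, 521 (1974)
\end{thebibliography}

\end{document}
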